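\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The asymptotic Plateau problem in hyperbolic space]
{A short solution of the asymptotic Plateau problem for constant
$H_k$ curvature in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C21. Secondary 35J60, 53C42}
\keywords{Asymptotic Plateau problem, curvature estimates, concave
elliptic equations.}

\begin{abstract}
We give a short proof of the theorem of Mei and Yan that every smooth
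bounded mean-convex domain at infinity of $\HH^{n+1}$ carries a complete
$k$-convex graph with $H_k(\kappa)=\sigma$, for each $\sigma\in(0,1)$.
The curvature estimate comes from adding an explicit bounded weight to
the test function of Guan and Spruck. No special concavity inequality
for $H_k$ is needed, and the proof applies to all curvature functions in
the Guan--Spruck class.
\end{abstract}

\maketitle

\section{Introduction}

For $n\geq2$, we realize hyperbolic space as
\[
\HH^{n+1}=\{(x,x_{n+1})\in\RR^n\times\RR: x_{n+1}>0\},\qquad
\bar g=x_{n+1}^{-2}\bigl(|dx|^2+dx_{n+1}^2\bigr).
\]
Write $H_k$ for the $k$-th elementary symmetric polynomial on $\RR^n$
divided by $\binom nk$. A hypersurface is \emph{$k$-convex} if the vector
$\kappa=(\kappa_1,\dots,\kappa_n)$ of its hyperbolic principal curvatures
lies everywhere in the cone $\Gamma_k=\{H_1>0,\dots,H_k>0\}$. Given a
bounded smooth domain $\Omega\subset\RR^n$, the asymptotic Plateau problem
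asks for a complete $k$-convex hypersurface $\Sigma$ with
\begin{equation}\label{eq:plateau}
H_k(\kappa)=\sigma\quad\text{on }\Sigma,\qquad
\partial\Sigma=\partial\Omega\times\{0\}.
\end{equation}
Graphs are always oriented by the upward normal. Our purpose is to give a
short proof of the following theorem, whose last open cases were settled
by Mei and Yan \cite[Theorem~1.1]{MY}.

\begin{theorem}\label{thm:main}
Let $1\leq k\leq n$ and $0<\sigma<1$, and let $\Omega\subset\RR^n$ be a
bounded smooth domain whose boundary has nonnegative Euclidean mean
curvature. There is a function
$u\in C^\infty(\Omega)\cap C^1(\overline\Omega)$, positive in $\Omega$ and
zero on $\partial\Omega$, whose graph $\Sigma=\{(x,u(x)):x\in\Omega\}$ is
a complete $k$-convex solution of \eqref{eq:plateau}.
\end{theorem}

The problem goes back to Anderson \cite{An} for minimal hypersurfaces. For
constant mean curvature see Tonegawa \cite{To} and Guan--Spruck
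\cite{GS00}, and for constant Gauss curvature see Labourie \cite{La} and
Rosenberg--Spruck \cite{RS}. Locally strictly convex solutions for general
curvature functions were constructed by Guan, Spruck, Szapiel and Xiao
\cite{GSS,GS11,GSX}.

Guan and Spruck \cite{GS} dropped the convexity and worked in the following
setting. Let $K\subset\RR^n$ be an open symmetric convex cone containing
the positive cone. Let $f\in C^\infty(K)\cap C^0(\overline K)$ be
symmetric, with
\begin{equation}\label{eq:structure}
\begin{gathered}
f_i:=\partial f/\partial\lambda_i>0\ \text{ and }\ f>0\ \text{ in }K,
\qquad f=0\ \text{ on }\partial K,\\
f\text{ concave and homogeneous of degree one},\qquad f(1,\dots,1)=1,
\end{gathered}
\end{equation}
and suppose that, for some $\delta>0$,
\begin{equation}\label{eq:growth}
\lim_{R\to\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)\geq1+\delta
\quad\text{uniformly for $\lambda$ near }(1,\dots,1).
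\end{equation}
A positive function $u$ is \emph{admissible} if the curvature vector
$\kappa[u]$ of its graph lies in $K$. The equation is $f(\kappa[u])=s$
with $0<s<1$. Problem \eqref{eq:plateau} is the case
\begin{equation}\label{eq:Hk}
f=H_k^{1/k},\qquad K=\Gamma_k,\qquad s=\sigma^{1/k},
\end{equation}
in which \eqref{eq:structure} is classical \cite{CNS} and the limit in
\eqref{eq:growth} is infinite. Guan and Spruck proved existence for
$s>\sigma_0\approx0.37$ and expected it for all $s\in(0,1)$. Xiao
\cite{Xi} reduced the threshold to about $0.14$.

The whole interval was later reached for particular functions $f$. For
$H_k$ this was done by Lu \cite{Lu} when $k=n-1$, by Wang \cite{W2,W3}
when $k=2$ or $n-2$, and by Mei and Yan \cite{MY} for all
$2\leq k\leq n-1$. Independently, Wang \cite{W4} treated a large range of
$k$, which he then extended to all $k$ using an observation from
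\cite{MY}. Both \cite{MY} and \cite{W4} rest on Yan's concavity inequality
for elementary symmetric polynomials \cite{Ya}. See also Wang \cite{W1}
for $H_k/H_{k-1}$ and Shi--Sui \cite{SS} for $p$-convex hypersurfaces.

Like these works, we start from the approximating problems
\begin{equation}\label{eq:approx}
f(\kappa[u])=s\quad\text{in }\Omega,\qquad
u=\eps\quad\text{on }\partial\Omega.
\end{equation}
They were solved in \cite{GS} for every $s\in(0,1)$, with gradient and
boundary curvature bounds that are uniform in $\eps$
(Theorem~\ref{thm:GS} below). The difficulty is to bound the curvature in
the interior uniformly in $\eps$. We show that \eqref{eq:structure} is
enough for this.

\begin{theorem}\label{thm:curvature}
Let $\Omega\subset\RR^n$ be a bounded smooth domain, let $f$ satisfy
\eqref{eq:structure}, and let $s,\eps\in(0,1)$. If
$u\in C^4(\Omega)\cap C^2(\overline\Omega)$ is an admissible solution of
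\eqref{eq:approx} with $\sqrt{1+|Du|^2}\leq1/s$, then
\[
\max_{\overline\Omega}|\kappa[u]|
\leq C\Bigl(1+\max_{\partial\Omega}|\kappa[u]|\Bigr),
\]
where $C$ depends only on $n$, $s$ and $\Omega$.
\end{theorem}

In the corresponding estimate for $H_k$ \cite[Theorem~1.2]{MY} the
constant is also independent of $\Omega$. We do not recover that feature,
which plays no role in the existence theorem. On the other hand, our
estimate holds for general $f$, so it gives the existence statement
expected by Guan and Spruck and answers the question recalled in
\cite[Section~1]{MY}.

\begin{theorem}\label{thm:general}
Let $\Omega$ be as in Theorem~\ref{thm:main}, let $f$ satisfy
\eqref{eq:structure} and \eqref{eq:growth}, and let $0<s<1$. Then
$f(\kappa[u])=s$ has an admissible solution
$u\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ with $u=0$ on
$\partial\Omega$. Its graph is complete and has bounded principal
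curvatures.
\end{theorem}

The idea of the proof is as follows. Applying the linearized operator
$\LL$ to $\log\kappa_{\max}$ produces the bad term $-\sum f_i$, which comes
from the ambient curvature. It also produces the good term
$s\kappa_{\max}$, which absorbs any constant. So we look for a
\emph{bounded} weight $\Psi$ with bounded gradient and
$\LL\Psi\geq\sum f_i-C$. If $\rho$ is a suitable defining function of
$\Omega$ and $B$ is large, then
\begin{equation}\label{eq:Psi}
\Psi=\frac{\rho+\eps}{u}-Bu^{\alpha},\qquad\alpha=s^2,
\end{equation}
is such a weight. Indeed, the first term lies between two positive
constants on the graph, and its ambient Hessian equals the term itself
times $\bar g$, up to an error $O(u)$. The second term compensates for this
error.

The weight \eqref{eq:Psi} is the only new ingredient. The rest of the test
function is that of \cite[Section~6]{GS}. The $\eps$-dependent estimate in
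\cite[Theorem~5.2]{GSS} corresponds to an unbounded weight, a multiple of
$-\log u$, and $1-\eps/u$ is used as a boundary barrier in
\cite[Section~5]{GS}. Absorbing $\sum f_i$ with an ambient convex function
is a familiar device, see Gerhardt \cite{Ge}. We treat the third
derivatives by splitting the indices in the manner of Sheng--Urbas--Wang
\cite{SUW}.

\section{Preliminaries}

This section collects known facts about hypersurfaces, concave curvature
functions and vertical graphs. Throughout, $f$ satisfies
\eqref{eq:structure}, and $\Sigma$ is the graph of an admissible solution
$u\in C^4(\Omega)\cap C^0(\overline\Omega)$ of $f(\kappa[u])=s\in(0,1)$.

\subsection{Notation and conventions}
We write $z=x_{n+1}$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. The
symbols $D$, $\overline\nabla$ and $\nabla$ denote the Euclidean connection,
the connection of $\bar g$, and the connection induced by $\bar g$ on
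$\Sigma$. Let $\nu$ be the upward Euclidean unit normal of $\Sigma$, so that
$u\nu$ is the hyperbolic one. If $e_1,\dots,e_n$ is a local hyperbolic
orthonormal frame on $\Sigma$, then the vectors $\tau_i=e_i/u$ are Euclidean
orthonormal. We set
\[
\vartheta=\nu^{n+1}=\frac1{\sqrt{1+|Du|^2}},\qquad
v_i=\tau_i^{n+1}=\frac{\nabla_iu}{u},\qquad\text{so that}\quad
\sum_iv_i^2=1-\vartheta^2 .
\]
The second fundamental form is
$h_{ij}=\bar g(\overline\nabla_{e_i}e_j,u\nu)$. The hyperbolic and Euclidean
principal directions agree, and the Euclidean principal curvatures
$\tilde\kappa_i$ satisfy \cite[Section~1]{GS}
\begin{equation}\label{eq:kappa}
\kappa_i=u\tilde\kappa_i+\vartheta .
\end{equation}
Indices after a semicolon denote covariant derivatives. By the Codazzi
equation, $h_{ij;l}$ is totally symmetric. Where $h_{ij}$ is diagonal, the
Gauss equation and the Ricci identity give
\begin{equation}\label{eq:commute}
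h_{11;ii}=h_{ii;11}+(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i).
\end{equation}

\subsection{The curvature operator}
For a symmetric matrix $A$ with eigenvalues $\lambda(A)\in K$, let
$F(A)=f(\lambda(A))$. Denote the derivatives of $F$ at $(h_{ij})$ by $F^{ij}$
and $F^{ij,lm}$, and put
\[
\LL=F^{ij}\nabla_{ij},\qquad T=\sum_if_i,\qquad S=\sum_if_i\kappa_i^2 .
\]
Homogeneity gives $F^{ij}h_{ij}=\sum f_i\kappa_i=s$. Since $f$ lies below its
tangent plane at $(1,\dots,1)$, we have $\sum\kappa_i\geq ns$. Hence the
largest principal curvature $\kappa_{\max}$ satisfies
\begin{equation}\label{eq:kmax}
\kappa_{\max}\geq s,\qquad|\kappa_i|\leq(n-1)\kappa_{\max}.
\end{equation}
Where $h_{ij}$ is diagonal we have $F^{ij}=f_i\delta_{ij}$ and, for every
symmetric matrix $\eta$,
\begin{equation}\label{eq:second}
F^{ij,lm}\eta_{ij}\eta_{lm}=\sum_{i,j}f_{ij}\eta_{ii}\eta_{jj}
+2\sum_{i<j}\frac{f_i-f_j}{\kappa_i-\kappa_j}\,\eta_{ij}^2 ,
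\end{equation}
the quotient being read as a limit if $\kappa_i=\kappa_j$; see
\cite[Theorem~5.1]{And}. As $f$ is symmetric and concave, the first sum and
each term of the second sum are nonpositive.

\subsection{Formulas and estimates for vertical graphs}
The next lemma is a variant of identities in \cite{GS11}. A function $\phi$
on $\Omega$ is regarded as a function of $(x,z)$ independent of $z$.

\begin{lemma}\label{lem:formulas}
For $\phi\in C^2(\Omega)$ we have, on $\Sigma$,
\begin{align}
\nabla_{ij}\frac\phi u&=\frac\phi u\,\delta_{ij}+uD^2\phi(\tau_i,\tau_j)
+\Bigl(D_\nu\phi-\vartheta\,\frac\phi u\Bigr)h_{ij},\label{eq:quotient}\\
\nabla_{ij}(-\log u)&=\delta_{ij}-v_iv_j-\vartheta h_{ij}.\label{eq:log}
\end{align}
If $a$ is a constant and $P=(\vartheta-a)/u$, then, where $h_{ij}$ is
diagonal,
\begin{equation}\label{eq:P}
u\nabla_iP=(a-\kappa_i)v_i,\qquad
u\LL P=s(1+a\vartheta)-\vartheta S-aT.
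\end{equation}
\end{lemma}

\begin{proof}
We have
$\overline\nabla_XY=D_XY-z^{-1}(X^{n+1}Y+Y^{n+1}X-(X\cdot Y)\partial_z)$.
Thus any function $w$ on $\HH^{n+1}$ satisfies
\[
z\,\overline\nabla^2w(X,Y)=D^2(zw)(X,Y)-(X\cdot Y)\,\partial_zw .
\]
On $\Sigma$ we have
$\nabla_{ij}w=\overline\nabla^2w(e_i,e_j)+u(D_\nu w)h_{ij}$. Taking $w=\phi/z$
proves \eqref{eq:quotient}. In particular
\begin{equation}\label{eq:inverse}
u\nabla_{ij}(1/u)=\delta_{ij}-\vartheta h_{ij},
\end{equation}
and \eqref{eq:log} follows by the chain rule.

In a principal frame, $D_{\tau_i}\nu=-\tilde\kappa_i\tau_i$ and
\eqref{eq:kappa} give $\nabla_i\vartheta=(\vartheta-\kappa_i)v_i$. This
proves the first formula in \eqref{eq:P}. It also shows that
$\nabla_i(\vartheta/u)=\sum_lh_{il}\nabla_l(1/u)$ in any orthonormal frame.
Differentiate this identity and contract with $F^{ij}$. Since
$F^{ij}h_{il;j}=F^{ij}h_{ij;l}=0$, \eqref{eq:inverse} yields
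\[
u\LL(\vartheta/u)=s-\vartheta S,\qquad u\LL(1/u)=T-s\vartheta .
\]
These give the second formula in \eqref{eq:P}.
\end{proof}

We also need the usual comparison with equidistant spheres, cf.\
\cite[Section~3]{GS}.

\begin{lemma}\label{lem:barrier}
If $B_r(y)\subset\Omega$ and $R=r/\sqrt{1-s^2}$, then
\[
u(x)\geq b(x):=\sqrt{R^2-|x-y|^2}-sR\qquad\text{in }B_r(y).
\]
In particular, $u\geq\sqrt{(1-s)/(1+s)}\;d$ in $\Omega$.
\end{lemma}

\begin{proof}
On $\partial B_r(y)$ we have $b=0\leq u$. At a positive interior maximum of
$b-u$ we would have $Du=Db$ and $D^2u\geq D^2b$, hence $\vartheta=s+b/R$ and
$\tilde\kappa_i\geq-1/R$. By \eqref{eq:kappa},
$\kappa_i\geq s+(b-u)/R>s$ for all $i$, which contradicts $f(\kappa)=s$. For
the last assertion take $x=y$ and $r=d(y)$.
\end{proof}

Finally, we quote the solvability of \eqref{eq:approx}, which is also the
starting point of \cite{MY,W4}.

\begin{theorem}[Guan--Spruck {\cite[Theorems 1.3 and 5.1]{GS}}]\label{thm:GS}
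Let $\Omega$ be a bounded smooth domain whose boundary has nonnegative mean
curvature, let $f$ satisfy \eqref{eq:structure} and \eqref{eq:growth}, and
let $0<s<1$. For all sufficiently small $\eps>0$, problem \eqref{eq:approx}
has an admissible solution $u^\eps\in C^\infty(\overline\Omega)$, and
\[
\sqrt{1+|Du^\eps|^2}\leq1/s\quad\text{in }\Omega,\qquad
u^\eps|D^2u^\eps|\leq C\quad\text{on }\partial\Omega,
\]
with $C$ independent of $\eps$.
\end{theorem}

\section{Proofs of Theorem \ref{thm:curvature} and Theorems
\ref{thm:main}, \ref{thm:general}}

Put $\mu=\sqrt{1-s^2}/s$. The gradient hypothesis of
Theorem~\ref{thm:curvature} says that $\vartheta\geq s$, or equivalently
$|Du|\leq\mu$. Until the end of the proof of that theorem, $C$ denotes
positive constants depending only on $n$, $s$ and $\Omega$.

\begin{lemma}\label{lem:weight}
Under the hypotheses of Theorem~\ref{thm:curvature}, there is
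$\Psi\in C^2(\overline\Sigma)$ with
\[
|\Psi|+|\nabla\Psi|\leq C,\qquad\LL\Psi\geq T-C\qquad\text{on }\Sigma.
\]
\end{lemma}

\begin{proof}
Fix $\rho\in C^\infty(\overline\Omega)$ with $\mu d\leq\rho\leq Cd$; a large
multiple of any defining function that is positive in $\Omega$ will do. Let
$M=\max_{\overline\Omega}|D^2\rho|$. The gradient bound gives
$|u-\eps|\leq\mu d$, and Lemma~\ref{lem:barrier} gives $d\leq Cu$. Therefore
\begin{equation}\label{eq:ratio}
1\leq\frac{\rho+\eps}u\leq C,\qquad
u\leq U:=1+\mu\operatorname{diam}\Omega .
\end{equation}
Define $\Psi$ by \eqref{eq:Psi}, with $\alpha=s^2$ and
$B=\alpha^{-3}MU^{1-\alpha}$. By \eqref{eq:ratio}, both $\Psi$ and
\[
\nabla_i\Psi=D_{\tau_i}\rho-\Bigl(\frac{\rho+\eps}u+\alpha Bu^\alpha\Bigr)v_i
\]
are bounded in absolute value by $C$. Since $F^{ij}h_{ij}=s$, formulas
\eqref{eq:quotient} and \eqref{eq:ratio} give
\[
\LL\,\frac{\rho+\eps}u\geq(1-Mu)T-C .
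\]
By \eqref{eq:log}, the chain rule, and $\sum v_i^2\leq1-s^2=1-\alpha$,
\[
\LL(-u^\alpha)
=\alpha u^\alpha\bigl(T-(1+\alpha)F^{ij}v_iv_j-s\vartheta\bigr)
\geq\alpha^3u^\alpha T-C .
\]
As $B\alpha^3u^\alpha=MU^{1-\alpha}u^\alpha\geq Mu$, we obtain
$\LL\Psi\geq T-C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:curvature}}]
Let $a=s/2$, so that $a\leq\vartheta-a\leq1$, and consider
\[
W=\log\kappa_{\max}-\log(\vartheta-a)+\Psi
\qquad\text{on }\overline\Sigma .
\]
Then $|W-\log\kappa_{\max}|\leq C$. If $W$ attains its maximum on
$\partial\Sigma$, the theorem follows from \eqref{eq:kmax}. Otherwise it
suffices to prove $\kappa_{\max}\leq C$ at an interior maximum point $X_0$,
and we may assume $\kappa_{\max}(X_0)\geq1$. Write
\[
W=\log\kappa_{\max}-\log P+\Phi,\qquad
P=\frac{\vartheta-a}u,\qquad\Phi=\Psi-\log u .
\]
By \eqref{eq:log} we have $\LL(-\log u)\geq-1$, so Lemma~\ref{lem:weight}
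gives
\begin{equation}\label{eq:Phi}
|\nabla\Phi|\leq C,\qquad\LL\Phi\geq T-C .
\end{equation}

Take a principal frame at $X_0$ with $\kappa_1=\kappa_{\max}$, and extend it
by parallel transport along the geodesics of $\Sigma$ issuing from $X_0$. We
have $h_{11}\leq\kappa_{\max}$, with equality at $X_0$. Hence, whatever the
multiplicity of $\kappa_1$, the function $\log h_{11}-\log P+\Phi$ has a
local maximum at $X_0$. From now on we compute at $X_0$. With
$q_i=h_{11;i}/\kappa_1$ and $p_i=\nabla_iP/P$, we get
\begin{gather}
q_i=p_i-\nabla_i\Phi,\label{eq:critical}\\
0\geq\frac1{\kappa_1}\sum_if_ih_{11;ii}-\frac{\LL P}P+\LL\Phi
+\sum_if_i(p_i^2-q_i^2).\label{eq:max}
\end{gather}
Differentiating $F(h_{ij})=s$ twice and using \eqref{eq:commute}, we find
\[
\sum_if_ih_{11;ii}
=-F^{ij,lm}h_{ij;1}h_{lm;1}+s(1+\kappa_1^2)-\kappa_1(S+T).
\]
By \eqref{eq:P} and $\vartheta/(\vartheta-a)\geq1+a$, we also have
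$-\LL P/P\geq(1+a)S-C$. Insert these two facts and \eqref{eq:Phi} into
\eqref{eq:max}. The terms in $T$ cancel, leaving
\begin{equation}\label{eq:key}
0\geq s\kappa_1+aS-C+E,\qquad
E:=-\frac1{\kappa_1}F^{ij,lm}h_{ij;1}h_{lm;1}+\sum_if_i(p_i^2-q_i^2).
\end{equation}

We claim that $E\geq-CS/\kappa_1$. Let $J=\{i:f_i\kappa_1^2>4S\}$.

\smallskip\noindent\textbf{Case 1: $i\in J$.}
Since $S\geq f_1\kappa_1^2$ and $S\geq f_i\kappa_i^2$, we have $f_1<f_i/4$
and $|\kappa_i|<\kappa_1/2$. Thus $f_i-f_1>\frac34f_i$ and
$0<\kappa_1-\kappa_i<\frac32\kappa_1$. By \eqref{eq:second} and
$h_{1i;1}=h_{11;i}=\kappa_1q_i$,
\[
-\frac1{\kappa_1}F^{ij,lm}h_{ij;1}h_{lm;1}
\geq2\kappa_1\sum_{i\in J}\frac{f_i-f_1}{\kappa_1-\kappa_i}\,q_i^2
\geq\sum_{i\in J}f_iq_i^2 .
\]

\smallskip\noindent\textbf{Case 2: $i\notin J$.}
Here $f_i\leq4S/\kappa_1^2$. By \eqref{eq:P} and \eqref{eq:kmax} we have
$|p_i|\leq C\kappa_1$. Hence \eqref{eq:critical} and \eqref{eq:Phi} give
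\[
f_i(p_i^2-q_i^2)=f_i\bigl(2p_i\nabla_i\Phi-(\nabla_i\Phi)^2\bigr)
\geq-Cf_i\kappa_1\geq-CS/\kappa_1 .
\]

The two cases prove the claim, and \eqref{eq:key} becomes
\[
0\geq(s\kappa_1-C)+\Bigl(a-\frac C{\kappa_1}\Bigr)S .
\]
Both terms are positive if $\kappa_1>C/a$. Therefore $\kappa_1\leq C/a$.
\end{proof}

It remains to let $\eps\to0$. We follow \cite[Section~4]{GS} and include the
details.

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}]
By \eqref{eq:Hk} it is enough to prove Theorem~\ref{thm:general}. Let
$u^\eps$ be given by Theorem~\ref{thm:GS}, and let $c,C$ denote positive
constants independent of $\eps$. Because $|Du^\eps|\leq\mu$, formula
\eqref{eq:kappa} shows that $1+|\kappa[u^\eps]|$ is comparable to
$1+u^\eps|D^2u^\eps|$. So Theorems~\ref{thm:GS} and~\ref{thm:curvature} and
Lemma~\ref{lem:barrier} give
\[
|\kappa[u^\eps]|+u^\eps|D^2u^\eps|\leq C,\qquad
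cd\leq u^\eps\leq\eps+\mu d\qquad\text{in }\Omega .
\]
Since $f=0$ on $\partial K$, the vectors $\kappa[u^\eps]$ stay in a fixed
compact subset of $K$. On each compact subset of $\Omega$ the equation is
therefore uniformly elliptic along the $u^\eps$, and it is concave in the
Hessian. By the interior Evans--Krylov and Schauder estimates
\cite[Chapters 6 and 17]{GT}, a subsequence converges in
$C^\infty_{\mathrm{loc}}(\Omega)$ to an admissible solution $u$ with
\[
|\kappa[u]|\leq C,\qquad cd\leq u\leq\mu d,\qquad|D^2u|\leq C/d .
\]
In particular, $u$ is positive in $\Omega$ and extends continuously by zero
to $\partial\Omega$. Its graph has asymptotic boundary
$\partial\Omega\times\{0\}$. It is closed in $\HH^{n+1}$, hence complete.

To see that $u\in C^1(\overline\Omega)$, choose $r>0$ so that $d$ is smooth
on $\{x\in\overline\Omega:d\leq r\}$ and $\Omega$ has an interior tangent
ball of radius $r$ at every boundary point. For $x$ with $d=d(x)<r$, apply
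Lemma~\ref{lem:barrier} to the ball $B_r(y)$ tangent at the boundary point
nearest to $x$. Since $|x-y|=r-d$ and $r/(sR)=\mu$,
\[
u(x)\geq\sqrt{s^2R^2+2rd-d^2}-sR\geq\mu d-Cd^2 .
\]
Thus $w=u-\mu d$ satisfies $|w|\leq Cd^2$ and $|D^2w|\leq C/d$ in
$\{0<d<r\}$. If $d=d(x)<\min\{1/4,r/2\}$, Taylor's formula on segments of
length $t=d^{3/2}\leq d/2$ starting at $x$ gives
\[
|Dw(x)|\leq C\Bigl(\frac{d^2}t+\frac td\Bigr)=2C\sqrt d .
\]
Hence $Du$ extends continuously to $\overline\Omega$, with $Du=\mu Dd$ on
$\partial\Omega$.
\end{proof}

\end{document}
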